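\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\R{\mathbb{R}}
\def\cG{{\cal G}}
\def\cF{{\cal F}}
\def\cL{{\cal L}}
\def\bP{{\bf P}}
\def\one{{\bf 1}}
\def\dist{\mathop{\rm dist}\nolimits}
\def\proof{\noindent{\underline{\sf Proof}}\hspace{2mm}}
\def\qed{\hfill{\em q.e.d.}\par\vspace{2mm}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Planar scalar field equations with large exponent:\\ infinitely many solutions with any prescribed number of nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\sc Abstract.} -- We study $-\Delta u+a(x)u=|u|^{p-1}u$ in $H^1(\R^2)$, for a bounded positive potential that approaches its limit at infinity slowly from above. We assume no symmetry, no regularity, no upper bound on the rate of convergence and no ``dips''. If $p\ge C_0(1+\log(\sup a/\inf a))$, with $C_0$ an absolute constant, then for every $l\ge0$ there are infinitely many solutions with exactly $l+1$ nodal domains. Thus the oscillation of the potential, which Cerami, Passaseo and Solimini required to be small, may be exponentially large in $p$. The solutions found have every possible number of bumps, and for this conclusion the range of $p$ is optimal up to the value of $C_0$.}

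\section{Introduction}

Our subject is the number of solutions of
$$
-\Delta u+a(x)u=|u|^{p-1}u,\qquad u\in H^1(\R^N),\eqno(E)
$$
where $p>1$ is subcritical and the potential $a$ is positive and has a limit $a_\infty>0$ at infinity. The solutions are the profiles of standing waves of the nonlinear Schr\"odinger equation. They are the critical points of
$$
I(u)=\frac12\int(|\nabla u|^2+au^2)-\frac1{p+1}\int|u|^{p+1},
$$
a functional that violates the Palais--Smale condition because mass can escape to infinity.

For radial potentials and $N\ge2$ compactness is restored among radial functions, and there are solutions with any number of nodal domains \cite{BL,BW}. Without symmetry, much depends on the side from which $a$ approaches $a_\infty$. If it does so from below, there is a ground state \cite{L}, and there are infinitely many solutions under conditions on $\nabla a$ \cite{CDS}. If $a\ge a_\infty$ and $a\not\equiv a_\infty$, there is no ground state, but a positive solution exists when $a-a_\infty$ decays exponentially \cite{BLi,BaL}.

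Cerami, Passaseo and Solimini \cite{CPS} discovered that a slow approach from above creates many solutions (see also \cite{AW}). They assume that
\beq\label{slow}
\lim_{|x|\to\infty}(a(x)-a_\infty)e^{\bar\eta|x|}=+\infty\quad\mbox{for some }\bar\eta\in(0,\sqrt{a_\infty}),
\eeq
and that $a-a_\infty$ is uniformly small in $L^{N/2}_{\rm loc}$. For every $k$ they obtain a positive solution with $k$ bumps.

Two questions were then raised by Cerami, Molle and Passaseo \cite{CMP}. Can the smallness condition be dropped? Are there infinitely many nodal solutions? They answered both for potentials having wide dips along closed hypersurfaces. Other results dispense with smallness by restricting the tail of $a$. Wei and Yan \cite{WY} treat radial potentials with a power expansion at infinity. Polynomially decaying potentials in the plane are considered in \cite{DS,DWY}. The theorem of \cite{DWY}, which requires $a=a_\infty+c|x|^{-m}+O(|x|^{-m-\sigma})$ with at least $m,\sigma>2$, has recently been extended to all dimensions \cite{HLWW}. Molle and Passaseo \cite{MP} allow any subexponential decay, provided $a$ is radial up to an exponentially small error. As observed in \cite{MP}, in all these works the bumps are kept where $a-a_\infty$ is small.

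Here we take $N=2$ and require nothing of the tail except slow decay. Our assumptions are:
\begin{itemize}
\item[$(h_1)$] $a$ is measurable and $0<\inf a\le\sup a<\infty$;
\item[$(h_2)$] $a(x)\to a_\infty$ as $|x|\to\infty$;
\item[$(h_3)$] there are $\bar\eta\in(0,\sqrt{a_\infty})$, $\varrho>0$ and points $z_n$ with $|z_n|\to\infty$ such that
$$
a\ge a_\infty\ \mbox{ in }B_{|z_n|/2}(z_n),\qquad e^{\bar\eta|z_n|}\int_{B_\varrho(z_n)}(a-a_\infty)\to+\infty .
$$
\end{itemize}
Condition $(h_3)$ is weaker than (\ref{slow}). For instance, it allows $a-a_\infty$ to be negative in a half plane. We denote by $m_0$ the ground state energy of the limit problem, that is, of $(E)$ with $a\equiv a_\infty$.

\begin{teo}\label{T1}
There is an absolute constant $C_0$ with the following property. Let $N=2$, let $a$ satisfy $(h_1)$--$(h_3)$, and let
\beq\label{range}
p\ge C_0\Big(1+\log\frac{\sup a}{\inf a}\Big).
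\eeq
Then, for all integers $k,l\ge0$ with $k+l\ge1$, $(E)$ has a solution $u_{k,l}$ with exactly one positive and $l$ negative nodal domains, such that
\beq\label{energy}
km_0+lm_1<I(u_{k,l})<2(km_0+lm_1).
\eeq
Here $m_1$ is the energy of a certain sign changing solution of the limit problem. In particular, $(E)$ has infinitely many positive solutions and, for each $l\ge1$, infinitely many solutions with exactly $l+1$ nodal domains.
\end{teo}

So, for each bounded planar potential satisfying $(h_1)$, $(h_2)$ and (\ref{slow}), both questions have a positive answer for all exponents outside a bounded interval. The potential may be discontinuous, may oscillate at every scale, and may converge as slowly as one wishes.

The relation between $p$ and $a$ in (\ref{range}) is of the right order.

\begin{teo}\label{T2}
Let $N=2$, $p>1$, $L>1$ and $\Lambda>L^{(p-1)/2}$. There is a smooth potential satisfying $(h_1)$, $(h_2)$ and (\ref{slow}), with $\sup a/\inf a=\Lambda$, for which $(E)$ has no nontrivial solution with $I(u)\le Lm_0$.
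\end{teo}

\begin{rem}{\em
Taking $L=2$, we see that the conclusion of Theorem \ref{T1} can fail as soon as $\log(\sup a/\inf a)>\frac{p-1}2\log2$. Theorem \ref{T2} does not exclude solutions of higher energy. We do not settle whether (\ref{slow}) alone gives infinitely many solutions when (\ref{range}) fails, or when $N\ge3$.}
\end{rem}

The reason behind Theorem \ref{T1} is that, in the plane, the energy of a bump depends on a constant potential only through the factor $a^{2/(p-1)}$. For large $p$ the bumps are very concentrated, and they interact through the Green function of $-\Delta+a$. They can therefore be placed anywhere, including the region where $a$ is large.

As in \cite{CPS,AW}, we maximize a reduced energy over the positions of the bumps, and slow decay prevents them from escaping. Concentration for large exponents goes back to \cite{RW}, and solutions with a fixed number of peaks in bounded domains were constructed in \cite{EMP}. Here all estimates have to be uniform in the number of bumps. Three devices make this possible.
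\begin{itemize}
\item The bumps are modelled on exact radial solutions in a disc, continued harmonically, as is done for the plasma problem in \cite{CPY}. The errors are then exponentially small in $p$.
\item We work with the integral equation and switch off continuously the interaction between two groups of bumps. This measures the contribution of one bump, however many others there are.
\item Each negative nodal domain is enclosed in a positive ring, by means of the radial nodal solution studied in \cite{GGP,DIP}. Seen from outside, such a bump is positive. This avoids the collapse of bumps of opposite sign, which in \cite{CMP} is prevented by the dips.
\end{itemize}

Section 2 introduces the notation and the framework, and restates the main result more precisely. In Section 3 we solve a constrained problem for fixed positions of the bumps. In Section 4 we maximize over the positions. The theorems are proved in Section 5.

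\section{Notations and variational framework}

By scaling we may assume $1\le a\le\Lambda:=\sup a/\inf a$. We use the following notation.

{\small\begin{itemize}
\item $g(u)=|u|^{p-1}u$, $\beta=2/(p-1)$, $\Gamma(z)=-\frac1{2\pi}\log|z|$, and $\|\cdot\|$ is the $L^\infty$ norm.
\item $c_0$ and $\delta$ are small absolute constants, chosen in this order. We assume
\beq\label{pd}
p\ge\delta^{-2}(1+\log\Lambda),\qquad\mbox{and set}\qquad r=e^{-c_0p},\quad\Theta=e^{\delta p}.
\eeq
\item $C,c$ are positive absolute constants, independent of $c_0$ and $\delta$.
\item $A=O_*(B)$ means $|A|\le\Theta^CB$. By (\ref{pd}), $\Lambda$, $p$, $1/\delta$ and $e^{C\sqrt p}$ are all $O_*(1)$. We take $\delta$ so small that each of the finitely many factors $\Theta^C$ below is less than $r^{-1/4}$.
\item $C'$ is a constant that may depend on $a$, $p$, a decay rate $\eta$ and the number of bumps, but not on their positions or on homotopy parameters.
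\item $a^s=a_\infty+s(a-a_\infty)$ for $s\in[0,1]$. These potentials also lie between $1$ and $\Lambda$, and all the constructions of Sections 2 and 3 apply to them.
\end{itemize}}

Write $\cG f=(-\Delta+a)^{-1}f=\frac1{2\pi}\int G(\cdot,z')f(z')dz'$ and $G(z,z')=\log\frac1{|z-z'|}-H(z,z')$. The corresponding objects for $a^s$ are $\cG^s$ and $G^s$. Let $K_0$ be the modified Bessel function. We recall that $K_0(t)\ge\log(1/t)$.

\begin{lemma}\label{green}
We have $K_0(\sqrt\Lambda|z-z'|)\le G(z,z')\le K_0(|z-z'|)$ and $\cG1\le1$. Moreover
$$
|H(z,z)|\le1+\log\Lambda,\qquad|\nabla_zG|\le C\big(\sqrt\Lambda+|z-z'|^{-1}\big)G,
$$
and $|\nabla_zH|\le C\Lambda$ for $|z-z'|\le1$. As $|z|\to\infty$, $G^s(z,z')-G^0(z,z')\to0$ uniformly in $s$ and $z'$. Finally,
\beq\label{expG}
\int G^s(z,z')e^{\eta|z-z'|}dz'\le C'\qquad\mbox{for every }\eta<\sqrt{a_\infty}.
\eeq
\end{lemma}

\proof The bounds on $G$, $\cG1$ and $H(z,z)$ follow from the maximum principle. The bound on $\nabla G$ follows from Harnack's inequality and the interior gradient estimate. The bound on $\nabla H$ follows from the resolvent identity
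$$
G(z,z')=K_0(|z-z'|)-\frac1{2\pi}\int K_0(|z-y|)(a(y)-1)G(y,z')\,dy .
$$
The analogous identity for $G^s-G^0$, together with $(h_2)$, gives the convergence.

For (\ref{expG}), take $\eta<\eta'<\sqrt{a_\infty}$ and a disc $B$ outside which $a^s\ge\eta'^2$. Then
$$
G^s(z,z')\le K_0(\eta'|z-z'|)+C'\int_BK_0(\eta'|z-y|)\,G^s(y,z')\,dy .
$$
Applying this inequality once more, to $G^s(z',y)$, we get $G^s(z,z')\le K_0(\eta'|z-z'|)+C'e^{-\eta'(|z|+|z'|)}$. \qed

We now describe the two types of bump. For $\tau\in\{0,1\}$, let $U=U^\tau$ be the radial solution of $-\Delta U=g(U)$ in $B_1(0)$, $U=0$ on $\partial B_1(0)$, which changes sign exactly $\tau$ times and is positive near the boundary. It is unique by scaling. We use one known fact, proved in \cite{RW} for $\tau=0$ and in \cite{GGP} for $\tau=1$: for large $p$,
\beq\label{known}
\int_{B_1}|U|^{p+1}=\int_{B_1}|\nabla U|^2\le C/p .
\eeq
Put $q=q^\tau=-U'(1)$, and extend $U$ by $-q\log|z|$ outside $B_1$. Let $F=g(U)$ and $P=g'(U)$ in $B_1$, and $F=P=0$ outside. Finally set
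$$
\ell=\ell^\tau=(p|U(0)|^{p-1})^{-1/2},\qquad y(t)=U(e^t),\qquad V(t)=e^{2t}P(e^t),
$$
so that $py''=-Vy$ on $\R$.

\begin{lemma}\label{block}
There is an absolute constant $c_1>0$ such that, for large $p$:
\begin{itemize}
\item[(a)] $c/p\le q\le C/p$, \ $\int|F|\le C/p$, \ $\int P\le C$, \ $V\le C$, \ $|y'|\le q$;
\item[(b)] $1\le|U(0)|=\max_{B_1}|U|\le C$, \ $e^{-Cp}\le\ell\le e^{-c_1p}$, \ $\|\nabla U\|\le C/\ell$;
\item[(c)] in $B_\ell$ we have $|U|\ge3/4$, \ $P\ge c\ell^{-2}$ and $|\nabla U|\ge c|z|/(p\ell^2)$;
\item[(d)] $\frac q2\log\frac1{|z|}\le U(z)\le\frac14$ for $e^{-c_1p}\le|z|\le1$;
\item[(e)] $y'$ has exactly $\tau$ zeros, and $y'+\beta y$ has at most $\tau+1$ zeros.
\end{itemize}
\end{lemma}

\proof The quantity $\frac12U'^2+\frac1{p+1}|U|^{p+1}$ decreases with $|z|$ in $B_1$, so $|U|$ is largest at $0$. Also, $|U(0)|^{p-1}$ is at least the first Dirichlet eigenvalue of $B_1$, which exceeds $1$. Integrating the equation gives $|U'(s)|\le s|U(0)|^p/2$. Hence $|U|\ge(1-\frac1{4p})|U(0)|$ in $B_\ell$. This proves (c) and gives $\int_{B_1}|U|^{p+1}\ge cU(0)^2/p$. By (\ref{known}), $|U(0)|\le C$.

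For $t<0$, the function
\beq\label{J}
J=\frac12y'^2+\frac{Vy^2}{p(p+1)}
\eeq
satisfies $J'=\frac2{p+1}e^{2t}|y|^{p+1}$, $J(-\infty)=0$ and $J(0)=q^2/2$. Therefore $\int_{B_1}|U|^{p+1}=\frac\pi2(p+1)q^2$, $|y'|\le q$ and $Vy^2\le C$. Since $V\le p2^{1-p}$ where $|y|\le1/2$, we get $V\le C$. The rest of (a) follows from H\"older's inequality.

From $|y|\le q|t|$ we get $|y|\le1/4$ on $[-c_1p,0]$. Then $|y'+q|\le4^{-p}$ on this interval, and (d) and (b) follow.

On each nodal interval of $y$ we have $(y'/y)'=-V/p-(y'/y)^2<0$. Moreover $y'/y\to0$ at $-\infty$, and $y=-qt$ for $t\ge0$. This gives (e). \qed

\begin{lemma}\label{spec}
Consider $-\partial_t^2-\partial_\theta^2-V(t)$ on the functions in $L^2(\R\times S^1)$ with zero angular mean. For large $p$, its kernel is spanned by $\partial_1U$ and $\partial_2U$, written in the variables $z=e^{t+i\theta}$. The rest of its spectrum is at distance at least $c$ from $0$.
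\end{lemma}

\proof The spectrum consists of the numbers $\nu+n^2$, where $n\ge1$ and $\nu$ is in the spectrum of $T=-\partial_t^2-V$ on $L^2(\R)$. The function $y'+\beta y$ solves $TZ=0$ and is bounded at $-\infty$. By Sturm's theorem and (e), $T$ has at most $\tau+1$ negative eigenvalues. The function $e^{-t}y'$ is an eigenfunction with eigenvalue $-1$, and it has $\tau$ zeros. So $-1$ is the largest negative eigenvalue, and the case $\tau=0$ is settled.

For $\tau=1$ there is one more eigenvalue, $\nu_1<-1$. It suffices to show that it converges, as $p\to\infty$, to a point of $(-36,-25)$. The limit, about $-26.9$, was found in \cite{DIP} for a Dirichlet version of the problem. We include a short argument for $T$.

On each of the two nodal intervals in $t<0$, the function $v=\log V$ satisfies
$$
v'=2+(p-1)\frac{y'}y,\qquad v''=-\frac{p-1}pe^v-(p-1)\Big(\frac{y'}y\Big)^2 .
$$
So $v$ is concave there. Let $t_0<t_1$ be the two maximum points. We have $c\le V(t_i)\le C$. For $t_0$ the lower bound follows from (c). For $t_1$ it follows by comparing the values of the increasing function (\ref{J}) at $\log\ell$ and at the maximum point of $y$.

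Consequently $|y(t_i)|\ge1/2$. Along a subsequence, $|y(t_i)|\to A_i$ and $t_i/p\to-\frac12\log A_i$. Since $|y'|\le C/p$, we have $t_1-t_0\to\infty$, and $v(t_i+\cdot)$ converges in $C^1_{\rm loc}$ to a solution of $v''=-e^v$. That is,
$$
V(t_i+t)\to2\omega_i^2\cosh^{-2}(\omega_it)\qquad\mbox{for some }\omega_i>0 .
$$
By concavity, $V$ decays exponentially away from $t_0$ and $t_1$, uniformly in $p$. As $py''=-Vy$, the function $py'$ is asymptotically constant away from these two points, and it tends to $0$ to the left of $t_0$.

The formula for $v'$ now gives, in turn, $\omega_0=1$, then $py'\to4A_0$ between $t_0$ and $t_1$, and then $\omega_1=1+2A_0/A_1$. Integrating $y'$ over $(t_0,t_1)$, we find $A_0+A_1=2A_0\log(A_0/A_1)$. Thus $A_0/A_1$ is the unique root of $1+1/s=2\log s$, which lies in $(2,9/4)$. Hence $5<\omega_1<11/2$.

The lowest eigenvalue of $-\partial_t^2-2\omega^2\cosh^{-2}(\omega t)$ is $-\omega^2$. Since $V$ is uniformly close to a sum of two such wells moving apart, $\nu_1\to-\omega_1^2$. \qed

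A {\em configuration} is a finite family $X=(x_1,\dots,x_n)$ of distinct points, each carrying a type $\tau_i\in\{0,1\}$. Put $G_{ij}=G(x_i,x_j)$, $H_i=H(x_i,x_i)$ and $D_i=B_r(x_i)$. We call $X$ {\em admissible} if
$$
S(X):=\max_i\sum_{j\ne i}G_{ij}<2\delta p .
$$
Then $|x_i-x_j|\ge\Theta^{-3}$, so the discs $\overline D_i$ are disjoint. By Lemma \ref{green}, for $z\in\overline D_i$,
\beq\label{frozen}
G(z,z')=\begin{cases}\log\frac1{|z-z'|}-H_i+O_*(r)&\mbox{if }z'\in\overline D_i,\\ G_{ij}\,(1+O_*(r))&\mbox{if }z'\in\overline D_j,\ j\ne i.\end{cases}
\eeq

Suppose that $w=\sum w_i\one_{D_i}$, where $w_i$ is radial about $x_i$, $0\le w_i\le Ae^{Cp}$ and $\int w_i\le A$. Then
\beq\label{pot}
\cG w\le CAp\ \mbox{ in }\R^2,\qquad\cG w\le CA(c_0+\delta)p\ \mbox{ outside }\textstyle\bigcup D_i .
\eeq
Indeed, on $\overline D_i$ the other discs contribute at most $CA\,S(X)$. The disc $D_i$ itself contributes at most $CAp$, and on $\partial D_i$ at most $CA\log(1/r)$, by Newton's theorem. Outside the discs the maximum principle applies.

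A {\em coupling} $\kappa=(\kappa_1,\kappa_2,\kappa_3)\in[0,1]^3$, relative to a measurable set $E$, is the function equal to $\kappa_1$ on $E\times E$, to $\kappa_2$ on $E^c\times E^c$, and to $\kappa_3$ elsewhere. We always require that each $D_i$ lie in $E$ or in $E^c$, and that $\kappa=1$ on $D_i\times D_i$. We denote by $\kappa_{ij}$ the value of $\kappa$ on $D_i\times D_j$, and by $\cG_\kappa$ the symmetric operator with kernel $\kappa G/2\pi$. Equation $(E)$ corresponds to $\kappa\equiv1$.

Given an admissible $X$ and a coupling, we define radii $R_i$ by the system
\beq\label{model}
\log R_i=-H_i+\sum_{j\ne i}\kappa_{ij}G_{ij}\frac{q_j}{q_i},\qquad q_i=R_i^{-\beta}q^{\tau_i}.
\eeq
Since $q^0/q^1$ is bounded above and below, there is an absolute $C_1$ such that, for small $\delta$, the right hand side maps the cube $\max_i|\log R_i|\le C_1\delta p$ into itself. Its Lipschitz constant there is at most $C\beta\delta p\le1/2$. So (\ref{model}) has a unique solution in the cube. It depends continuously on the data, and
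\beq\label{R}
R_i^{\pm1}\le\Theta^{C_1},\qquad R_i^{\pm\beta}=1+O(\delta).
\eeq

Let $U_i(z)=R_i^{-\beta}U^{\tau_i}((z-x_i)/R_i)$. Let $F_i=g(U_i)$ and $P_i=g'(U_i)$ in $B_{R_i}(x_i)$, extended by zero. Then
\beq\label{repr}
U_i=\Gamma*F_i+q_i\log R_i,\qquad\int F_i=2\pi q_i .
\eeq
We require $c_0\le\min\{c_1/2,\log2\}$. Then $|U_i|\le1/2$ in $B_{R_i}(x_i)\setminus D_i$, by Lemma \ref{block}(d). So, outside $D_i$, the functions $F_i$ and $P_i$ are $O_*(r)$, and their support has diameter $O_*(1)$. We put
$$
f^0=\sum F_i\one_{D_i},\qquad\bP=\sum P_i\one_{D_i},\qquad W=\cG_\kappa f^0 .
$$
By (\ref{frozen}), (\ref{model}) and (\ref{repr}), and by (\ref{pot}) once $c_0$ is fixed small enough,
\beq\label{W}
W=U_i+O_*(r)\ \mbox{ in }D_i,\qquad|W|\le1/4\ \mbox{ outside }\textstyle\bigcup D_i .
\eeq

To fix the positions of the bumps, take a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Set
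$$
\sigma_i=\Theta^{-C_1}\ell^{\tau_i},\qquad\xi_i(z)=\chi\Big(\frac{|z-x_i|}{\sigma_i}\Big)\frac{z-x_i}{\sigma_i}.
$$
Note that $\sigma_i$ depends only on the type of $x_i$, and that $\sigma_i\le\min\{r,R_i\ell^{\tau_i}\}$. By radial symmetry and Lemma \ref{block}(b),(c),
\beq\label{ni}
\int P_i\,\xi_i\otimes\nabla U_i=b_i^*\,{\rm Id},\qquad1/b_i^*=O_*(\sigma_i),\qquad\|\nabla U_i\|\le C/\sigma_i .
\eeq
The {\em constrained problem} asks for $u\in L^\infty(\R^2)$ and $\lambda_i\in\R^2$ such that
\beq\label{CP}
u=\cG_\kappa g(u)+\sum_i\lambda_i\cdot\xi_i,\qquad\int g(u)\,\xi_i=0\quad(i=1,\dots,n).
\eeq
When $\kappa\equiv1$ and all the multipliers $\lambda_i$ vanish, this is equation $(E)$. We shall prove the following more precise form of Theorem \ref{T1}.

\begin{teo}\label{T3}
Assume $(h_1)$--$(h_3)$ and (\ref{pd}). For all $k,l\ge0$ with $k+l\ge1$, there are an admissible configuration, with $k$ points of type $0$ and $l$ points of type $1$, and a solution $u$ of $(E)$ such that
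$$
u=U_i+O_*(r)\ \mbox{ in }D_i,\qquad0<u\le1/2\ \mbox{ outside }\textstyle\bigcup D_i .
$$
It has one positive nodal domain, one negative nodal domain in each disc of type $1$, and no others. It satisfies (\ref{energy}).
\end{teo}

\section{The constrained problem around a fixed set of points}

In this section $X$ is admissible and $\kappa$ is a coupling. We solve (\ref{CP}) near $W$, with estimates that do not depend on $n$. We begin with the linearized problem at one bump.

\begin{lemma}\label{local}
Let $\phi,h\in L^\infty(D_i)$, $b\in\R$ and $\lambda,\gamma\in\R^2$ satisfy
$$
\phi=\Gamma*(P_i\phi\one_{D_i})+b+\lambda\cdot\xi_i+h\ \mbox{ in }D_i,\qquad\int P_i\phi\,\xi_i=\gamma .
$$
Put $\mu=\frac1{2\pi}\int_{D_i}P_i\phi$ and $\epsilon=\|h\|+|\gamma|+r\|\phi\|+r|b|$. Then
\beq\label{loc}
\mu=-\frac{\beta\,b}{1-\beta\log R_i}+O_*(\epsilon),\qquad\|\phi\|+|\lambda|=O_*(\epsilon+|b|).
\eeq
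\end{lemma}

\proof Assume $x_i=0$, and write $R=R_i$. Extend $\phi$ to $B_R$ by $\Gamma*(P_i\phi\one_{D_i})+b$. Since $P_i=O_*(r)$ outside $D_i$, we may remove the factor $\one_{D_i}$, at the cost of changing $h$ and $\mu$ by $O_*(\epsilon)$. Thus
\beq\label{loceq}
\phi=\psi+b+\lambda\cdot\xi_i+h\ \mbox{ in }B_R,\qquad\psi:=\Gamma*(P_i\phi),\qquad\|h\|=O_*(\epsilon).
\eeq

Let $Z=R\,\partial_RU_i=-\beta U_i-z\cdot\nabla U_i$. Then $|Z|\le C/p$ in $B_R$. Differentiating (\ref{repr}), we get
$$
Z=\Gamma*(P_iZ)+q_i(1-\beta\log R),\qquad\int P_iZ=-2\pi\beta q_i,\qquad\nabla U_i=\Gamma*(P_i\nabla U_i).
$$
Multiply (\ref{loceq}) by $P_iZ$ and integrate. Since $\xi_i$ is odd,
$$
2\pi\mu\,q_i(1-\beta\log R)=-2\pi\beta q_ib+\int P_iZh,
$$
which gives the first part of (\ref{loc}). Multiplying by $P_i\nabla U_i$ instead, we get $b_i^*\lambda=-\int P_ih\nabla U_i$. So $\lambda=O_*(\epsilon)$, by (\ref{ni}).

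Put $h'=b+\lambda\cdot\xi_i+h$. Both $\|h'\|$ and $\mu$ are $O_*(\epsilon+|b|)$. In the variables $z=Re^{t+i\theta}$,
$$
-\psi_{tt}-\psi_{\theta\theta}=V(\psi+h').
$$
The angular mean $\psi_0$ has Cauchy data $\psi_0(0)=-\mu\log R$ and $\psi_0'(0)=-\mu$. The function $Y=|\psi_0|+\sqrt p\,|\psi_0'|+\|h'\|$ satisfies $|Y'|\le(p^{-1/2}+\sqrt p\,V)Y$. Let $t_*=\log\ell^{\tau_i}-1$. Since $t_*\ge-Cp$ and $\int V\le C$, we have $Y\le e^{C\sqrt p}\,Y(0)$ on $[t_*,0]$.

For $t\le t_*$ we have $V\le e^{2(t-t_*)-2}$, and $\psi_0'(-\infty)=0$. Integrating twice, we get $\sup_{t\le t_*}|\psi_0|\le2|\psi_0(t_*)|+\|h'\|$. Hence $\psi_0=O_*(\epsilon+|b|)$ for all $t\le0$.

The function $\psi-\psi_0$ is $O(e^{-|t|})$ as $|t|\to\infty$, and $\|Vh'\|_{L^2}\le C\|h'\|$. By Lemma \ref{spec}, there is $v\in\R^2$ such that $\psi-\psi_0-v\cdot\nabla U_i$ has $L^2$ norm at most $C\|h'\|$. As $V\le C$, local elliptic estimates give the same bound in $L^\infty$. Therefore
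$$
\phi=v\cdot\nabla U_i+O_*(\epsilon+|b|)\quad\mbox{in }B_R .
$$
The constraint now gives $b_i^*v=O_*(\epsilon+|b|)$, and (\ref{ni}) completes the proof. \qed

We equip $L^\infty(\R^2)\times(\R^2)^n$ with the norm $\|\phi\|+\max_i|\lambda_i|$.

\begin{lemma}\label{linear}
The operator
$$
\cL(\phi,\lambda)=\Big(\phi-\cG_\kappa(\bP\phi)-\sum\lambda_i\cdot\xi_i,\ \Big(\int\bP\phi\,\xi_i\Big)_i\Big)
$$
is invertible, and $\|\cL^{-1}\|=O_*(1)$.
\end{lemma}

\proof The operator $\cL$ is a compact perturbation of the identity, so an a priori estimate is enough. Let $\cL(\phi,\lambda)=(h,\gamma)$. Put $\mu_i=\frac1{2\pi}\int_{D_i}P_i\phi$ and $\epsilon=\|h\|+\max|\gamma_i|+r\|\phi\|$. By (\ref{frozen}), in $D_i$ we have
$$
\cG_\kappa(\bP\phi)=\Gamma*(P_i\phi\one_{D_i})+b_i+O_*(r\|\phi\|),\qquad b_i=-H_i\mu_i+\sum_{j\ne i}\kappa_{ij}G_{ij}\mu_j .
$$
Here $|b_i|\le3\delta p\max|\mu_j|$, and in particular $b_i=O_*(\|\phi\|)$. The first part of (\ref{loc}) gives
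$$
\max|\mu_i|\le C\delta\max|\mu_i|+O_*(\epsilon).
$$
Hence all the $\mu_i$ and $b_i$ are $O_*(\epsilon)$. By the second part of (\ref{loc}), $\lambda_i=O_*(\epsilon)$ and $\phi=O_*(\epsilon)$ in $D_i$. Outside the discs $\phi=\cG_\kappa(\bP\phi)+h$, which is $O_*(\epsilon)$ by (\ref{pot}). The term $\Theta^Cr\|\phi\|$ can now be absorbed. \qed

\begin{prop}\label{solve}
Problem (\ref{CP}) has exactly one solution with $\|u-W\|+\max|\lambda_i|\le\sqrt r$. It satisfies $\|u-W\|+\max|\lambda_i|=O_*(r)$. Its source $f=g(u)$ satisfies
\beq\label{f}
|f-f^0|\le\Theta^Cr(\bP+1),\qquad\cG|f|\le C,\qquad\int_{\R^2\setminus\bigcup D_i}|f|\le Cn2^{-p}.
\eeq
Moreover, with $d(z)=\dist(z,X)$, for every $\eta<\sqrt{a_\infty}$,
\beq\label{decay}
|u|+\cG|f|\le C'e^{-\eta d},\qquad|f|\le C'e^{-p\eta d}.
\eeq
\end{prop}

\proof Write (\ref{CP}) as $\cF(u,\lambda)=0$, where
$$
\cF(u,\lambda)=\Big(u-\cG_\kappa g(u)-\sum\lambda_i\cdot\xi_i,\ \Big(\int g(u)\xi_i\Big)_i\Big).
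$$
This is a $C^1$ map. Let $\|u-W\|\le\rho\le\sqrt r$, and put $\rho'=\rho+\Theta^Cr$. At the points of $D_i$ where $|U_i|\ge1/3$, we have $u=U_i(1+O(\rho'))$ by (\ref{W}). At all other points of the plane, $|u|\le1/2$. Hence
$$
|g(u)-f^0|\le C\rho'\bP+2^{1-p},\qquad|g'(u)-\bP|\le Cp\rho'\bP+Cp2^{-p}.
$$
Recall that $\cG(\bP+1)\le Cp$ by (\ref{pot}), and note that $\int f^0\xi_i=0$. It follows that $\cF(W,0)=O_*(r)$, and that $\|D\cF-\cL\|=O_*(\sqrt r)$ in the ball of radius $\sqrt r$ about $(W,0)$. By Lemma \ref{linear}, ${\rm id}-\cL^{-1}\cF$ is a contraction of this ball. This gives existence, uniqueness, the $O_*(r)$ bound and, by (\ref{pot}), the first two inequalities in (\ref{f}). It also shows that $D\cF$ is invertible at the solution.

Outside the discs, $|f|\le2^{1-p}|u|$. So
$$
|u|\le C'e^{-d/2}+2^{1-p}K_0*|u|\quad\mbox{in }\R^2 .
$$
Since $K_0(|z|)e^{|z|/2}$ is integrable and $u$ is bounded, iteration gives $|u|\le C'e^{-d/2}$. Next, if $|u|\le C'e^{-\nu d}$, then (\ref{CP}) and (\ref{expG}) improve the rate $\nu$ to $\min\{p\nu,\eta\}$. Finitely many steps give (\ref{decay}).

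Finally, $|u|\le\cG|f|$ outside the discs, and $\int\cG|f|\le\int|f|$. So the integral of $|f|$ outside the discs is at most $2^{1-p}\int|f|$. Since $\int_{D_i}|f|\le C$, the last inequality in (\ref{f}) follows. \qed

The {\em reduced energy} is the value of the dual functional at the source $f$:
\beq\label{Psi}
\Psi(X,\kappa)=\frac p{p+1}\int|u|^{p+1}-\frac12\int f\,\cG_\kappa f=\Big(\frac12-\frac1{p+1}\Big)\int|u|^{p+1}.
\eeq
The second equality follows from (\ref{CP}). We write $\Psi(X)$ when $\kappa\equiv1$, and $\Psi_\infty(X)$ when in addition the potential is $a_\infty$. For the empty configuration we set $\Psi=0$. By (\ref{f}) and scaling,
\beq\label{Psiexp}
\Psi(X)=\Big(\frac12-\frac1{p+1}\Big)\sum_iR_i^{-2\beta}\int_{B_1}|U^{\tau_i}|^{p+1}+O_*(nr).
\eeq

\begin{lemma}\label{deriv}
\begin{itemize}
\item[(i)] $\Psi(X)$ is $C^1$ on the open set of admissible configurations with given types. At a critical point all the $\lambda_i$ vanish, $u$ solves $(E)$, and $I(u)=\Psi(X)$.
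\item[(ii)] If $\kappa$ is an affine function of $s$, then $\frac d{ds}\Psi(X,\kappa)=-\frac12\int f\,\big(\frac d{ds}\cG_\kappa\big)f$.
\item[(iii)] If $X$ is admissible for every $a^s$, and $f_s$ is the source for $a^s$ and $\kappa\equiv1$, then
$$
\Psi(X)-\Psi_\infty(X)=\frac12\int_0^1\!\!\int(a-a_\infty)(\cG^sf_s)^2\,dz\,ds .
$$
\end{itemize}
\end{lemma}

\proof In each case $\cF$ is $C^1$ in the parameters. Also $W$ is continuous in them, because $f^0$ is continuous with values in $L^2$ and $K_0\in L^2$. By the implicit function theorem and uniqueness, $(u,\lambda)$ is a $C^1$ function of the parameters. By (\ref{decay}) we may differentiate (\ref{Psi}) under the integral sign. Denoting the derivative by a dot, and using (\ref{CP}), we find
$$
\dot\Psi=\int(u-\cG_\kappa f)\dot f-\frac12\int f\dot\cG_\kappa f=-\sum_i\lambda_i\cdot\int f\dot\xi_i-\frac12\int f\dot\cG_\kappa f .
$$
This proves (ii). It also proves (iii), since $\frac d{ds}\cG^s=-\cG^s(a-a_\infty)\cG^s$.

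For (i), we obtain $\nabla_{x_i}\Psi=\big(\int fD\xi_i\big)^T\lambda_i$. By (\ref{f}) and an integration by parts,
$$
\int fD\xi_i=-b_i^*\,{\rm Id}+O_*(r/\sigma_i).
$$
This matrix is invertible by (\ref{ni}). So $\lambda_i=0$ at a critical point. Then $u=\cG g(u)$, and $u\in H^1$ by (\ref{decay}). \qed

\begin{lemma}\label{nodal}
Suppose that $\kappa\equiv1$ and that all the $\lambda_i$ vanish. Then $u>0$ outside the discs. Moreover, $u$ has one positive nodal domain, one negative nodal domain in each disc of type $1$, and no others.
\end{lemma}

\proof Let $A_i^\pm=\{z\in\overline D_i:\pm U_i(z)\ge\sqrt r\}$. Then $\pm u>0$ on $A_i^\pm$. By Lemma \ref{block}(d),(e), the set $A_i^+$ is connected and contains $\partial D_i$. The set $A_i^-$ is empty if $\tau_i=0$, and is a disc if $\tau_i=1$.

Test $(E)$ with the restriction of $u$ to a nodal domain. Since $a\ge1$, the domain must contain a point where $|u|\ge1$. So it meets one of the sets $A_i^\pm$. As $u>0$ on every $\partial D_i$, the negative nodal domains are as stated, and $u\ge0$ outside the discs. By the strong maximum principle $u>0$ there. Hence all the $A_i^+$ lie in the same nodal domain. \qed

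By translation invariance, $\Psi_\infty$ is constant on the one-point configurations of type $\tau$. We call its value $m_\tau$. By Lemmas \ref{deriv} and \ref{nodal}, $m_\tau$ is the energy of a solution of the limit problem with $\tau+1$ nodal domains. The positive solution of the limit problem is unique up to translations \cite{GNN,Kw}. So $m_0$ is the ground state energy, in agreement with Section 1.

For a one-point configuration, (\ref{model}) reads $\log R_1=-H_1$, and $|H_1|\le\delta^2p$. Applying (\ref{Psiexp}) to $a$ and to $a_\infty$, we get
\beq\label{one}
c/p\le m_\tau\le C/p,\qquad|\Psi(x)-m_\tau|\le C\delta^2/p
\eeq
for every point $x$ of type $\tau$.

\section{Maximization on varying the points}

We now show that $\Psi$ attains its supremum over the admissible configurations with given types. We must exclude crowding of the points and their escape to infinity. Both arguments rest on the following formula.

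\begin{lemma}\label{split}
Let $X=X'\cup X''$ be admissible, with the discs of $X'$ contained in $E$ and those of $X''$ in $E^c$. For $s\in[0,1]$, let $f_s$, $f'_s$ and $f''_s$ be the sources of $X$, $X'$ and $X''$ for the couplings $(1,1,s)$, $(1,s,s)$ and $(s,1,s)$ respectively. Then
$$
\Psi(X)=\Psi(X')+\Psi(X'')-\int_0^1\!\!\int_Ef_s\,\cG(f_s\one_{E^c})\,dz\,ds+{\cal R},
$$
where
$$
|{\cal R}|\le C\sup_s\Big(\int_{E^c}|f'_s|+\int_E|f''_s|\Big).
$$
\end{lemma}

\proof At $s=0$, the system (\ref{model}) for $X$ splits into the systems for $X'$ and $X''$. The solution of (\ref{CP}) for $X'$ vanishes outside $E$, and the one for $X''$ vanishes in $E$. By uniqueness, their sum is the solution for $X$. Hence
$$
\Psi(X,(1,1,0))=\Psi(X',(1,0,0))+\Psi(X'',(0,1,0)).
$$
Now integrate Lemma \ref{deriv}(ii) along the three paths of couplings. The first path gives the double integral. The other two give $\cal R$, which is estimated using $\cG|f'_s|+\cG|f''_s|\le C$. \qed

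The next proposition says that a crowded bump contributes less than an isolated one. The estimate does not depend on the number of points.

\begin{prop}\label{remove}
Let $X$ be admissible, and suppose that $\sum_{j\ne i}G_{ij}\ge\delta p$ for some $i$. Let $X''$ be obtained from $X$ by deleting $x_i$. Then
$$
\Psi(X)\le\Psi(X'')+m_{\tau_i}-c\delta/p .
$$
\end{prop}

\proof Apply Lemma \ref{split} with $X'=(x_i)$ and $E=D_i$. By (\ref{f}) with $n=1$, we have $\int_{E^c}|f'_s|\le C2^{-p}$. Also $|f''_s|\le2^{-p}$ in $E$, because $E$ lies outside the discs of $X''$. So ${\cal R}=O_*(r)$. By (\ref{frozen}) and (\ref{f}), for every $s$,
$$
\int_Ef_s\,\cG(f_s\one_{E^c})=2\pi q_i\sum_{j\ne i}G_{ij}q_j+O_*(r)\ge c\delta/p .
$$
Here the $q_j$ depend on $s$, but they are all at least $c/p$, whatever their type. By (\ref{one}), $\Psi(x_i)\le m_{\tau_i}+C\delta^2/p$. The claim follows for small $\delta$. \qed

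\begin{lemma}\label{far}
Let $X'\cup X''$ be admissible, and let $D=\dist(X',X'')\ge1$. Then, for every $\eta<\sqrt{a_\infty}$,
$$
|\Psi(X'\cup X'')-\Psi(X')-\Psi(X'')|\le C'e^{-\eta D}.
$$
\end{lemma}

\proof Apply Lemma \ref{split} with $E=\{z:\dist(z,X')<\dist(z,X'')\}$. On $E^c$ we have $\dist(z,X')\ge D/2$, and on $E$ we have $\dist(z,X'')\ge D/2$. Since $p\ge4$, (\ref{decay}) gives $|{\cal R}|\le C'e^{-\eta D}$.

Let $d=\dist(\cdot,X'\cup X'')$. For $z\in E$ and $z'\in E^c$ we have $D\le d(z)+|z-z'|+d(z')$. So (\ref{decay}) and (\ref{expG}) bound the double integral by $C'e^{-\eta D}$ as well. \qed

Assumption $(h_3)$ is used only in the following proposition.

\begin{prop}\label{insert}
Let $X$ be admissible for $a$, possibly empty. Let $Y$ be nonempty and admissible for $a_\infty$. Then there is a translate $\tilde Y$ of $Y$ such that $X\cup\tilde Y$ is admissible for $a$ and
$$
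\Psi(X\cup\tilde Y)>\Psi(X)+\Psi_\infty(Y).
$$
\end{prop}

\proof Let $y_1$ be a point of $Y$, and let $\sigma=\sigma_1$ be its associated radius. Cover $B_\varrho(z_n)$ with a fixed number of discs of radius $\sigma$. By $(h_3)$, we find $\zeta_n\in B_\varrho(z_n)$ such that
\beq\label{gain}
e^{\bar\eta|z_n|}\int_{B_\sigma(\zeta_n)}(a-a_\infty)\to+\infty .
\eeq
Let $Y^n=Y+\zeta_n-y_1$. By Lemma \ref{green}, for large $n$ the configuration $Y^n$ is admissible for every $a^s$, and $X\cup Y^n$ is admissible for $a$. Fix $\eta\in(\bar\eta,\sqrt{a_\infty})$, and apply Lemma \ref{deriv}(iii) to $Y^n$.

In $B_\sigma(\zeta_n)$ we have $\cG^sf_s=U_1+O_*(r)$, so $|\cG^sf_s|\ge1/4$ by Lemma \ref{block}(c). In $B_{|z_n|/2}(z_n)$ the integrand is nonnegative. By (\ref{decay}), the integral of $(\cG^sf_s)^2$ outside this last disc is at most $C'e^{-\bar\eta|z_n|}$. Using also Lemma \ref{far}, we obtain
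$$
\Psi(X\cup Y^n)-\Psi(X)-\Psi_\infty(Y)\ge\frac1{32}\int_{B_\sigma(\zeta_n)}(a-a_\infty)-C'e^{-\bar\eta|z_n|},
$$
where $C'$ depends on $X$ and $Y$ but not on $n$. By (\ref{gain}), the right hand side is positive for large $n$. \qed

Let $M_{k,l}$ be the supremum of $\Psi$ over the admissible configurations with $k$ points of type $0$ and $l$ points of type $1$.

\begin{prop}\label{max}
If $k+l\ge1$, then $M_{k,l}$ is attained, and
$$
km_0+lm_1<M_{k,l}<2(km_0+lm_1).
$$
\end{prop}

\proof The lower bound follows by inserting one point at a time, using Proposition \ref{insert}. The upper bound follows from (\ref{Psiexp}) and (\ref{R}), which give $\Psi(X)\le(1+C\delta)(km_0+lm_1)$.

Suppose that a competitor $X$ has $S(X)\ge\delta p$, and take $i$ and $X''$ as in Proposition \ref{remove}. By Proposition \ref{insert}, $\Psi(X'')+m_{\tau_i}<M_{k,l}$. Hence $\Psi(X)\le M_{k,l}-c\delta/p$. Therefore a maximizing sequence $X^n$ satisfies $S(X^n)<\delta p$ for large $n$.

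After passing to a subsequence, $X^n$ splits into groups whose mutual distances tend to infinity. One group, possibly empty, converges to a configuration $X^0$. The other groups go to infinity and, after translation, converge to configurations $Y^1,\dots,Y^J$. By Lemma \ref{green}, the bound $S\le\delta p$ passes to the limit. So $X^0$ is admissible for $a$, and each $Y^j$ is admissible for $a_\infty$. Moreover, for large $n$, the escaping groups are admissible for every $a^s$.

By Lemma \ref{deriv}(iii), (\ref{decay}) and $(h_2)$, the difference $\Psi-\Psi_\infty$ tends to $0$ along each escaping group. Lemma \ref{far} and the continuity of $\Psi$ and $\Psi_\infty$ then give
$$
M_{k,l}=\Psi(X^0)+\sum_{j=1}^J\Psi_\infty(Y^j).
$$
If $J\ge1$, we add translates of $Y^1,\dots,Y^J$ to $X^0$, one after the other, using Proposition \ref{insert}. This produces a competitor with $\Psi>M_{k,l}$, which is impossible. So $J=0$, and $X^0$ is a maximizer. \qed

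\section{Proof of the results}

\noindent{\underline{\sf Proof of Theorems \ref{T3} and \ref{T1}}}\hspace{2mm}
Let $X$ be the maximizer given by Proposition \ref{max}. The admissible configurations form an open set, so $X$ is a critical point of $\Psi$. By Lemma \ref{deriv}(i), the corresponding function $u$ solves $(E)$, and $I(u)=M_{k,l}$. This gives (\ref{energy}). The shape of $u$ is described by (\ref{W}) and Proposition \ref{solve}, and its nodal domains by Lemma \ref{nodal}. Theorem \ref{T3} is proved.

Theorem \ref{T1} follows with $C_0=\delta^{-2}$. For fixed $l$ the energies tend to infinity with $k$, so infinitely many of the $u_{k,l}$ are distinct. \qed

\noindent{\underline{\sf Proof of Theorem \ref{T2}}}\hspace{2mm}
In this proof the constants may depend on $p$, $L$ and $\Lambda$. Let
$$
a_\varepsilon(z)=1+\frac{\Lambda-1}{\sqrt{1+\varepsilon^2|z|^2}} .
$$
This potential satisfies $(h_1)$, $(h_2)$ and (\ref{slow}), with $a_\infty=\inf a_\varepsilon=1$ and $\sup a_\varepsilon=\Lambda$. We claim that it has the required property for small $\varepsilon$. If not, there are $\varepsilon_n\to0$ and nontrivial solutions $u_n$, for the potentials $a_{\varepsilon_n}$, with energy at most $Lm_0$.

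The $u_n$ are bounded in $H^1(\R^2)$, hence in $C^1(\R^2)$ by elliptic estimates. So the set $\{|u_n|^{p-1}\ge1/2\}$ is covered by a bounded number of unit discs. If $d_n$ denotes the distance from these discs, comparison and the gradient estimate give $|u_n|+|\nabla u_n|\le Ce^{-cd_n}$. Since $a_\varepsilon\ge1$, there are points $y_n$ with $|u_n(y_n)|\ge1$.

Along a subsequence, $u_n(y_n+\cdot)$ converges locally to a nontrivial $H^1$ solution for the constant potential $\alpha=\lim a_{\varepsilon_n}(y_n)$. By scaling, its energy is at least $\alpha^{2/(p-1)}m_0$. By Fatou's lemma, applied to $\int|u_n|^{p+1}$, its energy is at most $Lm_0$. Hence $\alpha<\Lambda$. So $\rho_n:=|y_n|\ge c/\varepsilon_n$.

Choose a disc $B^n$ centred at $y_n$, with radius between $\rho_n/4$ and $\rho_n/2$, such that $d_n\ge c\rho_n$ on $\partial B^n$. Let $e=y_n/\rho_n$. Multiplying the equation by $\partial_eu_n$ and integrating over $B^n$, we get
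$$
\int_{B^n}(\partial_ea_{\varepsilon_n})\,u_n^2=O(e^{-c\rho_n}).
$$
On the other hand, $-\partial_ea_{\varepsilon_n}\ge c\varepsilon_n^{-1}\rho_n^{-2}\ge c\rho_n^{-2}$ in $B^n$, and $\int_{B^n}u_n^2\ge c$. Since $\rho_n\to\infty$, this is a contradiction. \qed

\end{document}
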